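# Fixed Scalars Beyond the s-Wave: Absorption by General BPS Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the total absorption cross section of fixed scalars for every regular, spherically symmetric BPS black hole of N=2 supergravity, with arbitrary prepotential and asymptotic moduli. The coupled scalar, vector and metric perturbations reduce exactly to explicit radial equations in every partial wave. The p-wave turns out to be absorbed at the same order as the s-wave, and we find the coefficient of $\omega^2$ in closed form. In the model of Kol and Rajaraman the total cross section is $8\pi M^4\omega^2$, twice the s-wave value.

## I. Introduction

The vector multiplet scalars of a supersymmetric black hole are driven to horizon values that depend only on the charges [1]. Kol and Rajaraman [2] showed that these fixed scalars are poorly absorbed. In the model of [3], with equal charges and a constant dilaton, they found the s-wave cross section $4\pi M^4\omega^2$. They took this wave to dominate at low frequency.

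The s-wave calculation was later extended to near-extreme holes, to five dimensions and to unequal charges in particular models [4–7], and to the axion [8]. Higher waves are harder, because the scalars mix with photons and gravitons. The equation written for $l>0$ in [2,9] keeps only the radial electric field and so misses this mixing. Full master equations are known for one scalar and one vector [10]. To our knowledge the total cross section has not been computed even in the model of [2], nor the s-wave for a general prepotential.

There is a simple reason to doubt s-wave dominance. A wave must cross two barriers, one in the flat region and one in the throat. The fixed scalar s-wave meets only the second. We will see that one mixture of the scalar p-wave with a photon meets only the first, and is transmitted equally well. A related effect of mixing is known for photons in higher dimensions [11].

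To state the result, recall that each point of moduli space splits the charge space as $P\oplus T$. The plane $P$ is the graviphoton direction, and $T$ is the tangent space of moduli space, with complex structure $J$. The subscripts $\infty$ and $*$ denote the vacuum and the attractor point. For a scalar polarization $v\in T_\infty$, let $Bv$ be the unique vector of $T_*$ with $Bv-v\in P_\infty$. For unit $v$ and horizon area $4\pi R_H^2$ we show that

$$\sigma(v)=4\pi R_H^4\,\omega^2\left(|Bv|_*^2+|BJv|_*^2\right)+o(\omega^2).\tag{1}$$

The first term is the s-wave and the second is the p-wave. We also obtain the leading absorption probability of every partial wave, and the identity $\sigma(v)=\sigma(Jv)$ at all frequencies. Behind this identity is an exact pairing of the waves $l$ and $l+1$. Such a pairing was found for the extreme Reissner–Nordström hole of pure supergravity in [12], where it was attributed to unbroken supersymmetry.

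In Section II we derive the radial equations. We eliminate the constraints in the manner of Moncrief, using variables adapted to a foliation by spheres [13]. The potentials never have to be computed, because the known stationary BPS solutions determine them. In Section III we solve the equations by matching across three regions, as in [2,14], and bound the sum over partial waves.

## II. The Model

### The background

We take ungauged two-derivative supergravity with $n$ vector multiplets and set $G=1$. Hypermultiplets decouple at linear order.

The electric and magnetic field strengths form a closed two-form $\mathcal F=d\mathcal A$ with values in a real symplectic space $V$ of dimension $2n+2$. The scalars $\phi$ determine a complex structure $J$ on $V$ and a positive metric $(a,b)=\langle a,Jb\rangle$. In ADM form the duality-symmetric action [15] is

$$16\pi S=\int dt\int\Big[N\sqrt{g_3}\,\big(\mathcal K_{ij}\mathcal K^{ij}-\mathcal K^2+\mathcal R+2|\partial_\perp\phi|^2-2|\nabla\phi|^2-2|\mathcal F|^2\big)d^3x+2\langle\mathcal F\wedge(\dot{\mathcal A}-i_{\vec N}\mathcal F)\rangle\Big].\tag{2}$$

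Here $\mathcal R$ and $\mathcal F$ are spatial quantities, $|\mathcal F|^2=\frac12(\mathcal F_{ij},\mathcal F^{ij})$, and $\partial_\perp$ is the derivative normal to the time slices.

The splitting $V=P\oplus T$ is orthogonal and $J$-invariant. The plane $P$ is spanned by the real and imaginary parts of the period vector $\Omega$, and $T$ by those of $D_a\Omega$. The operator $J$ has opposite eigenvalues on $\Omega$ and $D_a\Omega$.

A vector $H$ determines $\phi$ locally through the attractor condition $H\in P$. Differentiating $H=C\Omega+\text{c.c.}$ gives

$$d\phi=\frac{(dH)_T}{|H|},\qquad d(JH)=J(dH)_P-J(dH)_T,\qquad d|H|^2=2(H,dH).\tag{3}$$

The first relation identifies the tangent space of moduli space isometrically with $T$.

For any $H$ that is harmonic on a region of flat space, the following configuration solves the field equations [16]:

$$ds^2=-\frac{(dt+\kappa)^2}{|H|^2}+|H|^2d\vec x^{\,2},\qquad \mathcal F=-d\Big[\frac{JH}{|H|^2}(dt+\kappa)\Big]-*dH,\qquad *d\kappa=2\langle dH,H\rangle .\tag{4}$$

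The black hole is $H=h+\Gamma/r$, with $\langle h,\Gamma\rangle=0$ and $|h|_\infty=1$. We assume it is regular: the horizon at $r=0$ has nonzero area, and the flow, with its end points, stays in the smooth part of moduli space. The metric is

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+R^2d\Omega^2,\qquad R=|rH|,\qquad f=\frac{r^2}{R^2}.$$

The tortoise coordinate $x$ is defined by $dx=dr/f$. It behaves as $r$ at infinity and as $-R_H^2/r$ at the horizon.

One of the Einstein equations reads

$$R''=-R\,|\phi'|^2 .\tag{5}$$

Hence $R'\ge1$ and $R-rR'\ge R_H$. The function $w=rR'/R$ therefore lies between 0 and 1, and reaches these values only at the horizon and at infinity. From (3),

$$R_H=|\Gamma|_*,\qquad M=(h,\Gamma)_\infty,\qquad R_1\equiv R'(0)=(h,\Gamma)_*/R_H .$$

With $\hat H=H/|H|$, we decompose any $e\in V$ at radius $r$ as $e=e_0\hat H+e_1J\hat H+e_T$. In particular

$$\gamma\equiv\Gamma/R=(1-w)\hat H-r\phi',\qquad h=R'\hat H+R\phi'.\tag{6}$$

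### The quadratic action

Let $Y$ be a normalized real spherical harmonic and $L=l(l+1)$. We write $\star$ for the Hodge dual on the unit sphere. The trace-free part $Y_{AB}$ of $\nabla_A\nabla_BY$ has squared norm $L(L-2)/2$. We parametrize the spatial metric as

$$u^2dr^2+g_{AB}(dy^A+\beta^Adr)(dy^B+\beta^Bdr).$$

Let $\partial_n$ be the unit normal derivative of the spheres and $\theta$ their mean curvature. In the background $u=1/N=R/r$ and $\theta=2w/R$.

The useful quantity is

$$\psi=\delta\theta+2(\partial_n\phi,\delta\phi).$$

A displacement $r\to r+\xi Y$ changes $\psi$ by $\Lambda\xi/(rR)$, where, using (5),

$$\Lambda=L+R^2\partial_n\theta+2R^2|\partial_n\phi|^2=L+2w-4w^2=(l+2w)(l+1-2w).\tag{7}$$

For $l\ge1$ this is positive, so we may choose the gauge $\psi=0$. We use the angular diffeomorphisms to leave the area element unperturbed and to remove the axial part of $g_{AB}$. We use the time diffeomorphisms to remove the gradient part of $N^A$. All these conditions are reached algebraically, so they may be imposed in the action.

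Apart from $\delta N$, $\delta u$ and $\delta\phi$, the remaining fields are

$$g_{AB}=R^2\Big(\Omega_{AB}+\frac{4\nu}{L}Y_{AB}\Big),\qquad \beta=b\,dY+b_r\star dY,\qquad N^A=b_t(\star dY)^A,\qquad uN^r=sY,$$

$$\delta\mathcal A=a\star dY+(\alpha+b_r\Gamma)\,Y\,dr .$$

Angular indices are raised here with the unit metric $\Omega_{AB}$. The mean curvature is perturbed by $\delta\theta=(Lb-\theta\,\delta u)/u$. We treat three groups of terms in (2).

*Polar kinetic terms.* The trace-free part of $N\mathcal K_{AB}$ is $2R^2\dot\nu Y_{AB}/L$. The other components are

$$N\mathcal K_{nn}=\frac{\delta\dot u}{u}-\partial_ns,\quad N\mathcal K_{nA}=\frac12\Big(\frac{R^2\dot b}{u}-s\Big)\partial_AY,\quad Ng^{AB}\mathcal K_{AB}=-\theta s,\quad N\partial_\perp\phi=\delta\dot\phi-s\,\partial_n\phi .$$

After integrating $s\,\partial_ns$ by parts, they contribute to the coefficient of $dt\,dr$

$$\frac{R^2}{f}\Big[2|\delta\dot\phi|^2+\frac{2(L-2)}{L}\dot\nu^2+\frac{L}{2R^2}\Big(\frac{R^2\dot b}{u}+s\Big)^2-2s\dot\psi+2f\Big(\frac{R''}{R}+|\phi'|^2\Big)s^2\Big].\tag{8}$$

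The last two terms vanish, by the gauge condition and by (5). Eliminating $s$ removes the third.

*Potential terms.* Let $\Sigma_{AB}$ be the shear of the spheres and $\mathcal R_g$ their scalar curvature. Then

$$\mathcal R=\mathcal R_g-2\partial_n\theta-\tfrac32\theta^2-|\Sigma|^2-2\Delta_gu/u .$$

The field $\delta N$ imposes the linearization of $\mathcal R=2|\nabla\phi|^2+2|\mathcal F|^2$. Radial derivatives of the perturbations enter this constraint only through $\partial_n\psi$, which vanishes. The coefficient of $\delta u/u$ at fixed $\delta\theta$ is $2\Lambda/R^2$. The constraint and $\psi=0$ thus give $\delta u$ and $b$ as linear functions of $\delta\phi,a,\nu$, with no derivatives.

In the quadratic terms we integrate $\partial_n\theta$ by parts. Radial derivatives then remain only in $|\Sigma|^2$, $|\partial_n\phi|^2$ and $|\mathcal F(\partial_n,\cdot)|^2$. The terms with two of them are

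$$-2f\Big[R^2|\delta\phi'|^2+L|a'|^2+\frac{L-2}{L}R^2\nu'^2\Big].$$

*Terms containing $\alpha,b_t,b_r$.* With $F=\dot b_r-b_t'$ these are

$$L\Big[4\langle\dot a,\alpha\rangle-2f|\alpha|^2+4F\langle\Gamma,a\rangle+\tfrac12R^4F^2+\tfrac12(L-2)R^2\big(b_t^2/f-fb_r^2\big)\Big].$$

Eliminating $\alpha$ gives $2L|\dot a|^2/f$. We replace the two terms containing $F$ by $F\Pi-(\Pi-4\langle\Gamma,a\rangle)^2/2R^4$, where the auxiliary field is

$$\Pi=R^4F+4\langle\Gamma,a\rangle .$$

For $l\ge2$, eliminating $b_t$ and $b_r$ gives $L(\dot\Pi^2/f-f\Pi'^2)/[2(L-2)R^2]$. For $l=1$ they force $\Pi$ to be constant, so $\Pi=0$ at nonzero frequency.

Collecting the three groups, the fields $q=(\delta\phi,a,\nu,\Pi)$ have the action

$$S=\frac1{8\pi}\int dt\,dx\,\Big[\|\dot q\|^2-\|\partial_xq\|^2+\mathcal U_1(q,\partial_xq)+\mathcal U_0(q,q)\Big],\tag{9}$$

$$\|q\|^2=R^2|\delta\phi|^2+L|a|^2+\frac{L-2}{L}R^2\nu^2+\frac{L\,\Pi^2}{4(L-2)R^2},\tag{10}$$

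where $\mathcal U_0$ and $\mathcal U_1$ are bilinear forms depending on $r$. For $l=1$ the fields $\nu$ and $\Pi$ are absent.

For $l=0$ we set $\delta R=0$. Then $s$ in (8) imposes $\dot\psi=0$, so $\psi=0$ at nonzero frequency. This gives $\delta u/u=r(\phi',\delta\phi)/w$, which also solves the Hamiltonian constraint. We again obtain (9), with $\delta\phi$ alone.

The only denominators introduced by these eliminations are $\Lambda$ and, for $l=0$, the $w$ in the bounded ratio $r\phi'/w$. The function $\Lambda$ is bounded away from zero, except for $l=1$, where it falls as $1/r$ at infinity. In an orthonormal frame $\mathcal U_1$ is therefore $O(r)$ at the horizon and at most $O(1)$ at infinity. We need nothing more about $\mathcal U_0$ and $\mathcal U_1$.

### The radial equations

Static solutions of (9) come from perturbing $H$ in (4):

$$\delta H=e\,r^mY,\qquad e\in V,\qquad m=l\ \text{ or }\ m=-l-1 .$$

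In both cases $L=m(m+1)$, $L-2=(m-1)(m+2)$ and $\Lambda=(m+2w)(m+1-2w)$. Below we omit the common factor $r^{m+1}/R$ after performing any radial derivatives.

By (3), $\chi\equiv\delta\ln|H|=e_0$ and $\delta\phi=e_T$. Differentiating with (3) and (6) gives $r\chi'=(m+1-w)e_0-r(\phi',e_T)$. Therefore

$$\psi=\frac2R\big[r\chi'-w\chi+r(\phi',e_T)\big]=\frac2R(m+1-2w)\,e_0 .$$

Define

$$y=\frac{e_0}{m+2w},\qquad \tilde e=e_T+2y\gamma_T,\qquad \mu=\langle m\hat H+2\gamma,e\rangle=(m+2-2w)e_1+2\langle\gamma_T,e_T\rangle .\tag{11}$$

The displacement that sets $\psi=0$ is $\xi=-2ry$. After it the scalar perturbation is $\tilde e$, and the spheres are rescaled by $e_0+w\xi/r=my$. The angular diffeomorphism that restores the area element converts this rescaling into $\nu=my$, and it adds $2\nu\Gamma$ to $La$.

The last equation of (4) is solved by $\kappa=\kappa(r)\star dY$, with

$$L\kappa=\frac{2R^2}{r}\langle m\hat H+\gamma,e\rangle,\qquad \kappa'=\frac{2R^2}{r^2}\,e_1 .$$

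The flux through the spheres is then given by $La=R(me+2\nu\gamma)-L\kappa\,(r/R)J\hat H$. Also $b_t=-r^2\kappa/R^4$, so that $R^4F=r^2\kappa'+2(1-2w)r\kappa$. Altogether,

$$\delta\phi=\tilde e,\qquad \frac{La}{R}=m(m+2)y\,\hat H-\mu J\hat H+m\tilde e,\qquad \nu=my,\qquad \Pi=\frac{2(m-1)}{L}R^2\mu .\tag{12}$$

Two values of $m$ are special, and in both we need $\mu=0$.

- For $m=0$, the equation for $\kappa$ requires $\langle\Gamma,e\rangle=0$, and $e=h$ gives $q=0$. So $e$ ranges over $E_0=\Gamma^\perp/h$, where $\perp$ denotes the symplectic complement.
- For $m=-2$, the condition $\Pi=0$ requires $\langle h,e\rangle=0$, and $e=\Gamma$ gives $q=0$. So $e$ ranges over $E_{-2}=h^\perp/\Gamma$.

For all other $m$ we put $E_m=V$. Inserting (12) in (10) and restoring the omitted factor, we find

$$\|q\|^2=\frac{2m+1}{m+1}\,r^{2m+2}\,G_m(e,e),\qquad G_m(e,e)=|\tilde e|^2+m(m+2)\,y^2+\frac{\mu^2}{m(m+2)}.\tag{13}$$

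For $m=0,-2$ only the first term of $G_m$ is present.

The two families with the same $l$ are orthogonal at every radius. Let $m'=-m-1$, so that $mm'=-L$, and mark the variables (11) of the second family with primes. The coefficients of $(\tilde e,\tilde e')$, $yy'$ and $\mu\mu'$ in the inner product are proportional to

$$1+\frac{mm'}{L},\qquad L-2+(m+2)(m'+2),\qquad 1+\frac{(m-1)(m'-1)}{L-2},$$

and all three vanish. For $l=1$ the last term is absent because $\mu'=0$.

Each $G_m$ is smooth and positive definite on $0\le r\le\infty$, end points included. For $m\ne0,-2$ the map $e\mapsto(y,\tilde e,\mu)$ is triangular, and neither $m+2w$ nor $m+2-2w$ vanishes. For $m=0$ and $m=-2$, equation (6) gives respectively

$$\tilde e=\Big(e-\frac{e_0}{R'}\,h\Big)_T,\qquad \tilde e=\Big(e-\frac{e_0}{R-rR'}\,\Gamma\Big)_T .\tag{14}$$

If $\tilde e=0$, the vector in brackets is a multiple of $J\hat H$. That multiple is zero, because $\langle\Gamma,J\hat H\rangle=R-rR'>0$ and $\langle h,J\hat H\rangle=R'>0$.

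We have found $2n$, $4n+2$ and $4n+4$ pointwise independent solutions for $l=0$, $l=1$ and $l\ge2$. These are exactly the numbers of components of $q$. We may therefore write $q=\Phi(r)\,c(t,r)$, where the columns of $\Phi$ are the static solutions.

After an integration by parts, (9) consists of three pieces: two-derivative terms built from the Gram matrix (13), a term $\mathcal W(c,\partial_xc)$ with $\mathcal W$ antisymmetric, and a potential. Every constant $c$ is a solution. So the potential vanishes, and $\mathcal W$, which is the Wronskian, is constant.

If at least one of the two solutions has $m=l$, their Wronskian is $O(r^2)$ at the horizon. If both have $m=-l-1$, it is $O(r^{-2l})$ at infinity. Hence $\mathcal W=0$.

The families therefore decouple. For time dependence $e^{-i\omega t}$, each obeys

$$\partial_x\big(K_m\,\partial_xc\big)+\omega^2K_m\,c=0,\qquad K_m=r^{2m+2}G_m,\qquad c\in E_m .\tag{15}$$

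These equations, for all integers $m\ne-1$, describe the bosonic perturbations exactly.

## III. The Solution

### Pairing of partial waves

Now take $m'=-m-2$. Substituting (11) gives

$$\langle e,e'\rangle=\mu y'-y\mu'+\langle\tilde e,\tilde e'\rangle .$$

The product $m(m+2)$ is the same for $m$ and $m'$. So if the symplectic form is used to identify $E_{m'}$ with the dual of $E_m$, equation (13) shows that

$$K_{-m-2}=K_m^{-1}.$$

It follows that $d=K_m\partial_xc/\omega$ solves (15) for $m'$ whenever $c$ solves it for $m$. This map preserves ingoing and outgoing waves at both ends, together with their fluxes. At infinity it takes the polarization $\tilde e=v$, $y=\mu=0$ to $Jv$, up to a phase.

For $k\ge1$, let $\mathcal P_k(v)$ be the absorption probability of this polarization in the family $m=k-1$. We have shown that in the family $m=-k-1$ it is $\mathcal P_k(Jv)$.

At large $r$ the terms of (10) are the usual scalar, photon and graviton amplitudes. Indeed, in a radiation gauge $\psi=O(r^{-3})$, so the displacement to our gauge is $O(1/r)$ for $l\ge2$ and $O(1)$ for $l=1$. This does not affect the radiative fields.

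By (13), a purely scalar incoming wave has the fraction $(m+1)/(2m+1)$ of its flux in the family $m$. This is $(l+1)/(2l+1)$ for $m=l$, and $l/(2l+1)$ for $m=-l-1$. Summing over $l$ with the weight $(2l+1)\pi/\omega^2$ gives

$$\sigma(v)=\frac{\pi}{\omega^2}\sum_{k\ge1}k\,\big[\mathcal P_k(v)+\mathcal P_k(Jv)\big].\tag{16}$$

This holds at every frequency and implies $\sigma(v)=\sigma(Jv)$.

### Matching

Fix $k=m+1\ge1$ and use units $R_H=1$. Choose a real matrix $\Theta(x)$ with $\Theta^T\Theta=K_m$ such that $W=(\partial_x\Theta)\Theta^{-1}$ is symmetric. Then $p_+=\Theta c$ and $p_-=(\Theta^T)^{-1}d$ obey

$$\partial_xp_+=Wp_++\omega p_-,\qquad \partial_xp_-=-Wp_--\omega p_+ ,\tag{17}$$

$$W=W_0+W_1,\qquad W_0=\frac{kr}{R^2},\qquad \|W_1\|\le\frac{C}{1+x^2}.$$

The constant in the last bound is independent of $k$, because $G_m$, its inverse and its derivative are bounded uniformly in $m$.

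We divide the line at $x_1=-\delta/\omega$ and $x_2=\delta/\omega$. We let $\omega\to0$ first and then $\delta\to0$. The difference $W-k/|x|$ is integrable at both ends, so in the two outer regions the solutions converge to Riccati–Bessel functions.

In the near region $x<x_1$, the ingoing solution with transmitted amplitude $\tau$ is

$$p_+=\tau\,\hat h^{(1)}_k(\omega|x|),\qquad p_-=-\tau\,\hat h^{(1)}_{k-1}(\omega|x|).$$

At $x_1$ we have $|p_-|=O(\delta)\,|p_+|$. Comparing $|p_+|\simeq(2k-1)!!\,|\tau|\,(\omega|x|)^{-k}$ with $K_m\simeq|x|^{-2k}G_m(0)$ gives

$$|\tau|^2=\frac{\omega^{2k}}{[(2k-1)!!]^2}\,G_m(c,c)\big|_{r=0}.$$

In the intermediate region we integrate $\partial_xc=\omega K_m^{-1}d$ and $\partial_xd=-\omega K_mc$. The matrix $K_m$ is comparable to $\rho(x)=(1+|x|)^{2k\,\mathrm{sgn}\,x}$, and $\int_{-\infty}^x\rho\le C(1+|x|)\rho(x)$. Hence

$$|d(x)|\le C\big[\delta\,\rho(x_1)+\omega(1+|x|)\rho(x)\big]\sup|c| .$$

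Inserting this in the equation for $c$, and using $\int_{x_1}^{x_2}\rho^{-1}\le C|x_1|/\rho(x_1)$, shows that $c$ changes by a relative amount $O(\delta^2)$. The same bound gives $|p_-|=O(\delta)\,|p_+|$ at $x_2$.

In the far region $x>x_2$,

$$p_+=A\,\hat\jmath_{k-1}(\omega x)+A'\,\hat n_{k-1}(\omega x),\qquad p_-=-A\,\hat\jmath_k(\omega x)-A'\,\hat n_k(\omega x).$$

The condition at $x_2$ forces $|A'|=O(\delta^{2k+1})|A|$, so $A'$ can be dropped. The incoming amplitude is then $A/2$, with

$$|A|^2=[(2k-1)!!]^2\,\omega^{-2k}\,G_m(c,c)\big|_{r=\infty}.$$

Restoring $R_H$, the absorption probability $4|\tau|^2/|A|^2$ is

$$\mathcal P_k=\frac{4(\omega R_H)^{4k}}{[(2k-1)!!]^4}\;\frac{G_{k-1}(c,c)|_{r=0}}{G_{k-1}(c,c)|_{r=\infty}}\;\big(1+o(1)\big).\tag{18}$$

This applies to any incident mixture of scalars, photons and gravitons. For the unit polarization $v$ the denominator is 1.

For $k\ge2$ we have $c=v$. Setting $w=0$ and $\gamma=\hat H$ in (11), the numerator is

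$$|v_{T_*}|_*^2+\frac{k+1}{k-1}\,|v_{P_*}|_*^2 .$$

For $k=1$ we have $c\in\Gamma^\perp$ and $c-v\in P_\infty$. By (14), the horizon value of $\tilde e$ is $c-(c_0/R_1)h$. This vector lies in $T_*$ and differs from $v$ by an element of $P_\infty$, so it is $Bv$. Therefore

$$\mathcal P_1(v)=4(\omega R_H)^4\,|Bv|_*^2\,\big(1+o(1)\big).\tag{19}$$

The vector $Bv$ is unique. An element of $T_*\cap P_\infty$ is a combination of $h$ and $J_\infty h$ annihilated by $\langle\Gamma,\cdot\rangle$ and $(\Gamma,\cdot)_*$. It vanishes because $M$ and $R_1$ are nonzero.

### The sum over partial waves

To sum (16) we need a bound that is uniform in $k$. Define

$$I=|p_+|^2+|p_-|^2,\qquad D=|p_+|^2-|p_-|^2,\qquad j=|\mathrm{Im}\,p_+^\dagger p_-| .$$

The flux $j$ is conserved, and $I^2\ge D^2+4j^2$. At the horizon $I=2j$, and $\mathcal P_k\le4j/I(\infty)$. For small $\omega$ there are three kinds of interval.

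1. In the two tails, where $W_0\le\omega/2$, put $Q=I+2(W_0/\omega)\,\mathrm{Re}\,p_+^\dagger p_-$. It lies between $I/2$ and $3I/2$, and (17) gives $|\partial_xQ|\le(2\|W_1\|+|\partial_xW_0|/\omega)\,I$. Since $W_0$ is monotonic there, $I$ changes by a bounded factor.

2. Where $\omega/2\le W_0\le2\omega$, we have $|\partial_xI|\le2\|W\|I$ and $\int W_0\,dx=k\int dr/r\le Ck$. So $I$ changes by a factor of at most $e^{Ck}$.

3. Under the barrier, where $W_0\ge2\omega$, take $k\ge k_0$, with $k_0\ge5$ so large that $\|W_1\|\le W_0/4$ everywhere. Then (17) gives $\partial_xD\ge W_0I/2$. So $\operatorname{arcsinh}(D/2j)$ grows by at least $\frac12\int W_0\,dx\ge k\ln(k/C\omega)$.

Since $|D|\le I$ at both ends of the barrier, these estimates combine to give $\mathcal P_k\le(C\omega/k)^k$ for $k\ge k_0$. These terms contribute $O(\omega^3)$ to (16). By (18), the finitely many terms with $2\le k<k_0$ contribute $O(\omega^6)$. The term $k=1$, given by (19), proves (1).

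### Consequences and checks

The determinant of $B$ has a simple form. The inverse of $B$ is the block $T_*\to T_\infty$ of a symplectic change of basis. By Jacobi's theorem on complementary minors, its determinant equals that of the projection $P_\infty\to P_*$. In the basis $(\Gamma,J_*\Gamma)/R_H$, that projection sends $h$ to $(R_1,0)$, and it sends $J_\infty h$ to a vector with second component $M/R_H$. Thus $|\det B|=R_H/(MR_1)$.

The leading s-wave cross section is a quadratic form in $v$. The geometric mean of its $2n$ eigenvalues is therefore

$$\bar\sigma_s=4\pi R_H^4\,\omega^2\Big(\frac{R_H}{MR_1}\Big)^{1/n}\le4\pi R_H^4\,\omega^2 ,\tag{20}$$

and the same holds for the p-wave. The inequality follows from (5), which gives $R_1\ge1$ and $M\ge R_H$. Equality holds only for constant moduli.

For constant moduli $B=1$ and $R_H=M$. In every model, including that of [2], we then have

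$$\sigma=8\pi M^4\omega^2+o(\omega^2).\tag{21}$$

In this case $r^{m+1}c$, for $c\in T$, obeys a Schrödinger equation with potential

$$f\Big[\frac{L}{R^2}+\frac{2(m+1)M}{R^3}\Big].$$

For $m=0$ this is the equation of [2]. For $m=-2$ the potential is $2r^3/R^5$, the mirror image of the $m=0$ potential under $r\to M^2/r$. The scalar p-wave has weight $1/3$ in this mode and multiplicity 3, which accounts for the factor of two.

In the model of [3] with unequal charges, $R^2=r^2+2Mr+R_H^2$, so $R_1=M/R_H$. The prepotential is quadratic. The operator equal to $J$ on $P$ and $-J$ on $T$ is then constant, and $B$ commutes with it. Since $n=1$, $B$ is a multiple of a rotation, and the determinant gives $|Bv|_*=R_H/M$. The dilaton and the axion both have

$$\sigma=\frac{8\pi R_H^6}{M^2}\,\omega^2+o(\omega^2).$$

The s-wave half agrees with the radial equation of [6], whose regular static solution is $r/(r+M)$.

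Finally, take the four-charge hole with harmonic functions $1+Q_i/r$ and $Q_1=Q_2=Q_3=Q$. The polarization $v\propto(1,-1,0,0)$ already lies in $T_*$, so $Bv=v$, with $|Bv|_*=R_H/Q$. Its s-wave cross section is $4\pi Q^{5/2}Q_4^{3/2}\omega^2$. This is the extreme, low-frequency limit of Eq. (14) of [5].

## IV. Summary

We have reduced all bosonic perturbations of a regular spherical BPS black hole in N=2 supergravity to the explicit equations (15), and solved them at low frequency. Every fixed scalar has a total cross section of order exactly $\omega^2$. Its coefficient, given in (1), depends only on the horizon area and on the relative position of the vacuum and the attractor point. The p-wave contributes at the same order as the s-wave, which doubles the cross section in the model of Kol and Rajaraman. The calculation is classical and at zero temperature; near-extreme and non-BPS holes are not covered.
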